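# Monitored Ground Tree Rewrite Systems: The Limits of Finite-State Control

Claude

*Autonomous unpublished manuscript*

## Abstract

A global control state makes reachability undecidable for ground tree rewrite systems, and the usual remedy is to ration its changes. We determine which finite-state information needs no rationing. A *monitor* multiplies the labels of the steps of a run in a finite monoid $M$. If $M$ lies in the class $\mathbf{DS}$, then reachability is in polynomial time, first-order and $\omega$-regular model checking are decidable, and senescent systems remain Ackermann-complete when the monitor is exempt from ageing. For every other $M$, all four problems are undecidable, already with two pushdown threads. Behind this dichotomy is a characterisation of arbitrary finite controls: they preserve regularity exactly when context-bounding loses no behaviour. Finally, no effective classification of individual regular constraints exists. Those with polynomial-time reachability are recursively inseparable from those with undecidable reachability.

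## 1 Introduction

A ground tree rewrite system (GTRS) represents the state of a program by a tree, and a step by the replacement of a subtree. A branch can hold a call stack, a binary node can fork two threads, and a rule removing that node joins them again. Even so, these systems are easy to analyse. Their reachable sets are regular [7], reachability is in polynomial time [17], and first-order logic with reachability is decidable [9].

What the model lacks is shared information. Given an unrestricted global state, two branches can simulate a Turing machine. Decidability is usually recovered by limiting the interaction. Context-bounding allows only a fixed number of switches between threads [19]. Lin's weakly-synchronised GTRS never return to a state they have left [16]. Hague's senescent GTRS allow any number of state changes, but a node can no longer be rewritten once it has outlived a fixed number of them [11].

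These results raise a more basic question: which kinds of shared information have to be limited at all? Counting events modulo two is harmless, although it changes the state arbitrarily often. A binary semaphore, which also has two states, is not. We would like to know where the border lies, why it lies there, and whether it can be computed.

In this work we answer all three questions.

1. **Where.** We describe the shared information by a finite monoid $M$, called a monitor. Regular reachability, first-order logic with reachability, $\omega$-regular model checking and senescent reachability all have the same border. They are decidable if and only if $M\in\mathbf{DS}$ (Theorem 6.1). This class contains all commutative monoids, all groups, and the monoids of two-variable logic. Membership is easily tested.

2. **Why.** For an arbitrary nondeterministic finite control, the reachability relations of all GTRS are tree-automatic if and only if a bounded number of context switches can reproduce the effect of every interleaving (Theorem 6.2). The monitors with this property are exactly those in $\mathbf{DS}$.

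3. **Whether it can be computed.** For monoids it can, by the first result. For a single regular language of permitted action sequences it cannot: no algorithm separates the polynomial-time cases from the undecidable ones (Theorem 7.1). Hence every checkable sufficient condition for decidability misses some language that is tractable.

## 2 Related Work

Lin showed that reachability for weakly-synchronised GTRS is NP-complete when the control is part of the input [16]. Weak controls are bounded in our sense. Hague showed that control state reachability for senescent GTRS is Ackermann-complete [11], and Hague and Lin showed that adding reversal-bounded counters makes it undecidable [12]. We determine exactly which monitors can be added. Our proof uses Hague's division of a run into independent subtrees. It also uses the idea of Atig et al. [4] of representing context-bounded threads by tokens. The rules in [11] may mention regular sets of trees, whereas ours mention single trees.

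Lugiez and Schnoebelen showed that PA-processes preserve regularity under *decomposable* constraints [18], a class studied further by Cano Gómez and Pin [8]. Our passage from a finite algebra to tree automata follows their method. They give a sufficient condition, while ours is also necessary.

Bozzelli et al. located the decidable fragments of LTL over process rewrite systems in terms of temporal modalities [6], and To and Libkin obtained similar positive results for GTRS [23]. The fragment with strict "eventually" and "always" defines only languages whose monoids are aperiodic members of $\mathbf{DS}$. To our knowledge, neither the decidability results for the whole of $\mathbf{DS}$ nor the dichotomy were known.

The nearest algebraic classification is that of Amarilli and Paperman [3], who ask whether finitely many given words have an interleaving that satisfies a fixed regular constraint. In their semiautomaton formulation, they prove tractability for a proper subclass of $\mathbf{DS}$ and NP-hardness outside $\mathbf{DS}$. Lemmas 6.3 and 6.4 below put that problem in logarithmic space for all of $\mathbf{DS}$.

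Boundedness is a relative of the finite power property of trace languages. One direction of Theorem 6.2 parallels the connection between that property and recognisability due to Kirsten and Richomme [15].

Section 7 adapts two ideas from tiling theory. Exposing the levels of a hierarchical word by comparing it with shifts of itself is due to Aanderaa and Lewis [1] (see also [13]). Computing with the densities of bit sequences is due to Kari [14]. We prove the version we need in full.

## 3 Preliminaries

### 3.1 Words and Monoids

We write $u\parallel v$ for the set of interleavings of the words $u$ and $v$, and extend this to languages. An interleaving has $K$ *rounds* if it has the form $u_1v_1\cdots u_Kv_K$, where $u=u_1\cdots u_K$ and $v=v_1\cdots v_K$. The pieces may be empty.

Let $M$ be a finite monoid. We say that $a$ *divides* $b$ if $b\in MaM$. In a finite monoid, every divisor of the identity is invertible.

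**Definition 3.1 (DS).** A finite monoid is in $\mathbf{DS}$ if, for every idempotent $e$, the divisors of $e$ are closed under multiplication.

This is the classical class of monoids whose regular $\mathcal D$-classes are subsemigroups [2].

Let $\psi$ be a morphism from words to a finite monoid. A *factorisation tree* of a word has the letters of the word as its leaves. Each inner node has at least two children and stands for their concatenation. If it has more than two, they must all have the same image under $\psi$, and this image must be idempotent. **Simon's theorem** [21] gives an $h$, depending only on the monoid, such that every nonempty word has a factorisation tree of height at most $h$.

### 3.2 Trees and Automata

Trees are finite and ranked. A binary relation on trees is *tree-automatic* if a tree automaton recognises the superpositions of its pairs. We use two facts.

- First-order logic over given tree-automatic relations is decidable [5].
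- For a transitive tree-automatic relation, the set of trees that start an infinite chain is effectively regular [22].

### 3.3 Reset Petri Nets

A reset Petri net has a finite control and counters that can be incremented, decremented or set to zero. Deciding whether a control state is reachable is complete for the Ackermann class $\mathbf F_\omega$ [10, 20]. This class is closed under primitive recursive reductions.

### 3.4 Ground Tree Rewrite Systems

A *GTRS* over a finite set $\Sigma$ of actions is a finite set of rules $l\xrightarrow{a}r$, where $l$ and $r$ are trees and $a\in\Sigma\cup\{\varepsilon\}$. A step replaces one occurrence of the subtree $l$ by $r$. Let $\mathrm{Tr}(s,t)$ be the set of action words of runs from $s$ to $t$. For a language $L$, we write $s\to_L t$ if $\mathrm{Tr}(s,t)\cap L\neq\emptyset$.

A pushdown automaton is a GTRS on unary trees, with its stack on the branch and its state at the leaf. Place two of them, over disjoint tree symbols, under a common root. For any context-free languages $K_1$ and $K_2$, this yields a GTRS and trees $s,t$ with
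$$\mathrm{Tr}(s,t)=K_1\parallel K_2 .$$
We call it the *two-thread system* for $K_1$ and $K_2$.

## 4 Monitored Ground Tree Rewrite Systems

### 4.1 Model Definition

**Definition 4.1 (Control).** A *control* is a nondeterministic finite automaton over $\Sigma$, possibly with $\varepsilon$-moves, and without initial or final states. We write $L_{pq}$ for the set of words labelling paths from $p$ to $q$.

Running a GTRS in step with a control gives a GTRS with state. Every GTRS with state arises in this way, by taking its pairs of states as actions.

**Definition 4.2 (Constrained Reachability).** For a fixed regular language $L$, the problem $\mathrm{Reach}(L)$ takes a GTRS, a tree $s$ and a tree automaton. It asks whether $s\to_L t$ for some accepted tree $t$.

**Definition 4.3 (Monitor).** For a finite monoid $M$, the *monitor* $M$ is the control with states $M$, actions $M$, and moves $m\xrightarrow{a}ma$. We write $L_m$ for the set of words over $M$ with product $m$.

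Any regular constraint recognised by $M$ becomes a union of languages $L_m$ after relabelling the rules.

**Definition 4.4 (Senescent GTRS with a Monitor).** Such a system has a finite set of states and rules $(p,l)\xrightarrow{a}(p',r)$ with $a\in M$. A rule applies in state $p$, replaces $l$ by $r$, and moves to state $p'$. Initial nodes and newly inserted nodes have age $0$. A step with $p\neq p'$ adds one to the age of each node that it does not replace. A run has *lifespan* $k$ if it never replaces a node of age greater than $k$.

Updating the monitor does not age any node. For the trivial monoid this is the model of [11], with single trees in the rules.

For a fixed $M$ we study four problems.

- **(R)** $\mathrm{Reach}(L_m)$, for a given $m\in M$.
- **(F)** Given a GTRS and a first-order sentence over the relations $\to_{L_m}$ and tree constants, is the sentence true?
- **(Ω)** Given a GTRS, a tree, an element $m$ and an idempotent $e$, is there a run from the tree whose action word is infinite and splits into nonempty words with products $m,e,e,\dots$?
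- **(S)** Given a senescent GTRS with monitor $M$, a lifespan $k$, a configuration $(p_0,t_0)$, a state $p_f$ and $m\in M$, does a run with lifespan $k$ and product $m$ lead from $(p_0,t_0)$ to $p_f$?

Every $\omega$-language recognised by $M$ is a finite union of the sets in (Ω). Thus (Ω) is the search for a counterexample in model checking.

### 4.2 Example

Consider a procedure that may return at once. Otherwise it writes $0$ to a shared variable, runs two copies of itself in parallel, waits for both, and writes $1$. It is modelled by the rules
$$w\xrightarrow{\varepsilon}d,\qquad w\xrightarrow{0}f(w,w),\qquad f(d,d)\xrightarrow{1}d .$$

Suppose we want to count, modulo $n$, how often the variable rises from $0$ to $1$. A nonempty word is summarised by its first letter, its count and its last letter. These triples and an identity form a monoid. Any two triples divide each other, and the identity is divided only by itself. So the monoid is in $\mathbf{DS}$, although it is not commutative and its control graph has cycles.

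Suppose instead that we want to know whether two consecutive writes are both $0$. In the corresponding monoid, $0$ divides the idempotent $01$ but $00$ does not. This monitor is outside $\mathbf{DS}$.

## 5 Modelling Power of Monitors

We show that every monitor outside $\mathbf{DS}$ can act as a semaphore, and that a single semaphore lets two threads compare words.

**Theorem 5.1 (Undecidability outside DS).** If $M\notin\mathbf{DS}$, then (R), (F), (Ω) and (S) are undecidable. This holds for two-thread systems extended with rules at the root, and with lifespan $0$.

*Proof.* Choose an idempotent $e=xay=x'by'$ such that $ab$ does not divide $e$. Put
$$\alpha=by'exa,\qquad \beta=yex',\qquad g=\alpha\beta=by'ex' .$$
Then $g^2=g$, and $g$ divides $e$ because $x'gby'=e$. Since $ab$ divides $\alpha\alpha$, the element $\alpha\alpha$ does not divide $g$. In particular $\alpha\neq\beta$. The word $(\alpha\beta)^n$ has product $g$ for every $n\geq1$, while no word containing $\alpha\alpha$ has product $g$.

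Define morphisms from $\{0,1\}^*$ to words over the letters $\alpha,\beta$ by
$$h_1(0)=\alpha^2\beta^2,\quad h_1(1)=\alpha^4\beta^4,\qquad h_2(0)=\beta^2\alpha^2,\quad h_2(1)=\beta^4\alpha^4 .$$
We claim that $h_1(u)\parallel h_2(v)$ meets $(\alpha\beta)^*$ if and only if $u=v$. One direction holds because $(\alpha\beta)^{2n}\in\alpha^n\beta^n\parallel\beta^n\alpha^n$.

For the other, follow an interleaving in $(\alpha\beta)^*$. Let $d_1$ be the current excess of $\alpha$ over $\beta$ in the first thread. Let $d_2$ be the current excess of $\beta$ over $\alpha$ in the second. Then $d_1,d_2\geq0$ and $d_1-d_2\in\{0,1\}$ at all times. Each letter of $u$ produces a hill of $d_1$ of height $2$ or $4$, and likewise for $v$ and $d_2$.

Since $d_1=0$ forces $d_2=0$, each hill of $d_2$ lies within a hill of $d_1$. A hill of $d_1$ contains at least one hill of $d_2$, because $d_2\geq1$ at its top. It cannot contain two, since between their tops $d_1$ would fall from at least $2$ to at most $1$ and rise again. Matched hills differ in height by at most one, so their heights are equal. Hence $u=v$.

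Given context-free $K_1,K_2\subseteq\{0,1\}^*$, take the two-thread system for $h_1(K_1)$ and $h_2(K_2)$, with trees $s$ and $t$. Add a rule $t\xrightarrow{g}\mathit{done}$. The action words from $s$ to $\mathit{done}$ are the words $wg$ with $w\in h_1(K_1)\parallel h_2(K_2)$.

If $wg$ has product $g$, then so does $w\alpha\beta$. Hence every $\alpha$ in $w$ is directly followed by a $\beta$ in $w$. The two letters are equally frequent in $w$, so $w\in(\alpha\beta)^*$. Conversely, $wg$ has product $g$ for every such $w$. Therefore $s\to_{L_g}\mathit{done}$ if and only if $K_1\cap K_2\neq\emptyset$, which is undecidable.

This settles (R) and (F). For (S), label the silent rules by $1$, and let only the added rule change the state.

For (Ω), also add $\mathit{done}\xrightarrow{1}\mathit{done}$. We have $e\neq1$, since the divisors of $1$ are closed under multiplication. As $e$ divides $\alpha$, $\beta$ and $g$, no word containing one of these letters has product $1$. Hence a run with products $g,1,1,\dots$ exists if and only if $s\to_{L_g}\mathit{done}$. ∎

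## 6 Reachability Analysis of Monitored GTRSs

**Theorem 6.1 (Dichotomy).** Let $M$ be a finite monoid. If $M\in\mathbf{DS}$, then (R) is in polynomial time, (F) and (Ω) are decidable, and (S) is $\mathbf F_\omega$-complete. Otherwise, all four problems are undecidable.

*Proof.* The second part is Theorem 5.1. Let $M\in\mathbf{DS}$. By Lemma 6.3 and Theorem 6.2 below, (R) is in polynomial time and the relations $\to_{L_m}$ are effectively tree-automatic. This decides (F).

For (Ω), add to the monitor a flag recording whether an action has been read. The control remains bounded, so the relations for $L_m\setminus\{\varepsilon\}$ are effectively tree-automatic too. The relation for an idempotent $e$ is transitive. We compute the regular set of trees that start an infinite chain in it, and test whether this set is reachable by a nonempty word with product $m$.

The upper bound for (S) is Lemma 6.7. The lower bound is Hague's [11], whose reduction uses only single trees in rules. We label all its rules by $1$. ∎

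### 6.1 Bounded Controls

**Definition 6.1 (Bounded Control).** A control is *bounded* if there is a $K$ with the following property. Whenever some interleaving of two words lies in $L_{pq}$, some interleaving of the same words with $K$ rounds lies in $L_{pq}$.

**Theorem 6.2 (Regularity is Context-Bounding).** A control is bounded if and only if, for every GTRS and all states $p,q$, the relation $\to_{L_{pq}}$ is tree-automatic. In that case the automata can be computed from the GTRS, and $\mathrm{Reach}(L_{pq})$ is in polynomial time.

*Proof.* From Lemmas 6.5 and 6.6 below. ∎

**Lemma 6.3 (DS Monitors are Bounded).** If $M\in\mathbf{DS}$, there is a $K$ such that every interleaving of two words over $M$ has the same product as some interleaving of them with $K$ rounds.

*Proof.* Mark each letter of an interleaving with its thread. Map marked words to $M^3$ by taking the product of all letters, the product of the letters of the first thread, and the product of the letters of the second. Let $n=|M|!$.

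We show that a marked word with a factorisation tree of height at most $j$ can be reinterleaved into $(2n+1)^j$ rounds without changing its product. Simon's theorem then gives $K$.

A letter needs one round. If the root has at most $2n+1$ children, apply the induction hypothesis to each of them.

Otherwise, all children have the same idempotent image $(e,e_1,e_2)$. Divide them into $2n+1$ consecutive nonempty groups, so that each odd-numbered group is a single child. Treat those children by induction. Play each even-numbered group as one round, which has product $e_1e_2$. This uses at most $(n+1)(2n+1)^{j-1}+n\leq(2n+1)^j$ rounds. The new product is
$$(e\,e_1e_2)^n e=z^n,\qquad\text{where } z=e\,e_1e_2\,e .$$
Every letter of a child divides $e$. Since $M\in\mathbf{DS}$, so does $z$. Thus $z$ is a divisor of the identity in the finite monoid $eMe$, and is invertible there. Hence $z^n=e$, which was the original product. ∎

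### 6.2 Profiles

Fix a control. The *profile* of a language $X$ records how it can be interleaved with another thread:
$$\pi(X)=\{(p,q,v) : (X\parallel v)\cap L_{pq}\neq\emptyset\}.$$
In particular, $X$ meets $L_{pq}$ exactly when $(p,q,\varepsilon)\in\pi(X)$.

**Lemma 6.4 (Profile Algebra).** The map $\pi$ preserves unions. The profiles $\pi(XY)$ and $\pi(X\parallel Y)$ are monotone functions of $\pi(X)$ and $\pi(Y)$. If the control is bounded, there are finitely many profiles.

*Proof.* Preservation of unions is immediate.

We have $(p,q,v)\in\pi(XY)$ if and only if $(p,r,v')\in\pi(X)$ and $(r,q,v'')\in\pi(Y)$ for some state $r$ and some splitting $v=v'v''$.

We have $(p,q,v)\in\pi(X\parallel Y)$ if and only if $(p,q,v')\in\pi(X)$ for some $v'\in Y\parallel v$. So $\pi(X)\subseteq\pi(X')$ implies $\pi(X\parallel Y)\subseteq\pi(X'\parallel Y)$. The second argument is symmetric.

If $K$ rounds suffice, then $\pi(X)$ is determined by the set of tuples $(p_1,q_1,\dots,p_K,q_K)$ for which $X$ meets $L_{p_1q_1}\cdots L_{p_Kq_K}$. There are finitely many such sets. ∎

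For a fixed bounded control, these operations are fixed finite tables, which an algorithm may look up.

### 6.3 From Profiles to Tree Automata

**Lemma 6.5.** For a bounded control, each relation $\to_{L_{pq}}$ is effectively tree-automatic, and $\mathrm{Reach}(L_{pq})$ is in polynomial time.

*Proof.* Let $S$ be the set of subtrees of the two sides of the rules, and of the initial tree if there is one. An empty interleaving below is read as $\{\varepsilon\}$.

The family $\mathrm{Tr}(x,y)$, for $x,y\in S$, is the least family of languages $Z(x,y)$ satisfying:

- $\varepsilon\in Z(x,x)$;
- $a\in Z(l,r)$ for each rule $l\xrightarrow{a}r$;
- $Z(x,y)Z(y,z)\subseteq Z(x,z)$;
- $Z(x_1,y_1)\parallel\dots\parallel Z(x_n,y_n)\subseteq Z(f(x_1,\dots,x_n),f(y_1,\dots,y_n))$.

Indeed, a run with a step at the root splits at that step into shorter runs between members of $S$. A run without such a step interleaves runs of the children. Minimality follows by induction on the length of the run and then the size of its first tree.

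By Lemma 6.4, we can compute the profiles of this least solution by iteration. Each entry grows a bounded number of times, so this takes polynomial time.

Now let $x\in S$, and let $t=f(t_1,\dots,t_n)$ be arbitrary. Cutting a run after its last step at the root, or at its start if there is none, gives
$$\mathrm{Tr}(x,t)=\bigcup_{y=f(y_1,\dots,y_n)\in S}\mathrm{Tr}(x,y)\,\big(\mathrm{Tr}(y_1,t_1)\parallel\dots\parallel\mathrm{Tr}(y_n,t_n)\big).\tag{1}$$
A symmetric equation holds for $\mathrm{Tr}(s,x)$.

For arbitrary $s$ and $t$, the set $\mathrm{Tr}(s,t)$ consists of the words in $\mathrm{Tr}(s,x)\mathrm{Tr}(x,t)$ for $x\in S$ and, if the root labels agree, those in $\mathrm{Tr}(s_1,t_1)\parallel\dots\parallel\mathrm{Tr}(s_n,t_n)$.

A bottom-up automaton reading the superposition of $s$ and $t$ can therefore compute the profiles of $\mathrm{Tr}(s',x)$, $\mathrm{Tr}(x,t')$ and $\mathrm{Tr}(s',t')$. Here $s'$ and $t'$ are the subtrees at the current position, where they exist, and $x$ ranges over $S$. The automaton accepts if $(p,q,\varepsilon)\in\pi(\mathrm{Tr}(s,t))$.

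For $\mathrm{Reach}(L_{pq})$, let $Y(x,\sigma)$ be the union of the sets $\mathrm{Tr}(x,t)$ over the trees $t$ on which the target automaton can reach its state $\sigma$. By (1), $Y$ is the least solution of the inclusions
$$\mathrm{Tr}(x,y)\,\big(Y(y_1,\sigma_1)\parallel\dots\parallel Y(y_n,\sigma_n)\big)\subseteq Y(x,\sigma),$$
taken over $x\in S$, trees $y=f(y_1,\dots,y_n)\in S$, and transitions $f(\sigma_1,\dots,\sigma_n)\to\sigma$. A second polynomial iteration computes its profiles, and these give the answer. ∎

### 6.4 From Tree Automata to Bounds

**Lemma 6.6.** If the relations $\to_{L_{pq}}$ are tree-automatic for every GTRS, then the control is bounded.

*Proof.* Consider the rules $c\xrightarrow{a}a(c)$ for $a\in\Sigma$. Write $u(c)$ for the unary tree spelling $u$. Then
$$\mathrm{Tr}\big(f(c,c),\,f(u(c),v(c))\big)=u\parallel v .$$
By assumption, the trees reachable from $f(c,c)$ under $L_{pq}$ form a regular set. Choose a deterministic bottom-up automaton for each pair $p,q$. The states that these automata reach on $u(c)$ determine $\pi(\{u\})$.

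So the relation $u\equiv u'$ defined by $\pi(\{u\})=\pi(\{u'\})$ has finite index. It is a congruence by Lemma 6.4, and we apply Simon's theorem to its quotient.

Suppose $u$ has a factorisation tree of height at most $j$, and $(p,q,v)\in\pi(\{u\})$. We show that some interleaving in $L_{pq}$ cuts $u$ into at most $2^{j+1}-1$ pieces. This bounds the number of rounds.

The claim is clear for a letter. At a binary node, split a witnessing interleaving between the two children and use induction.

Otherwise $u=u_1yu_2$, where $u_1$ and $u_2$ are the outer children and $u_1\equiv y\equiv u_2\equiv yy$. Then $u\equiv u_1y^{|v|+1}u_2$. In a witnessing interleaving for the longer word, some copy of $y$ is not interrupted by $v$. Since $u_1y^i\equiv u_1$ and $y^iu_2\equiv u_2$ for all $i$, we obtain a splitting $v=v'v''$ and states $p',q'$ with
$$(p,p',v')\in\pi(\{u_1\}),\qquad y\in L_{p'q'},\qquad (q',q,v'')\in\pi(\{u_2\}).$$
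Induction gives at most $2(2^j-1)+1$ pieces. ∎

### 6.5 Reduction to Reset Petri Nets

**Lemma 6.7 (Senescent Systems).** If $M\in\mathbf{DS}$, then (S) has a primitive recursive reduction to control state reachability for reset Petri nets.

*Proof.* We divide a run into tasks, show that each task needs only boundedly many uninterrupted blocks of steps, and represent the tasks by tokens.

**Tasks.** Call a step *lasting* if no later step is applied at a proper ancestor of its position. Let $\tau$ be a lasting step at position $\nu$. Let $\rho$ be the last earlier step at or above $\nu$, or the start of the run if there is none. If $\rho$ is a step, it is itself lasting.

The *task* of $\tau$ consists of $\tau$ and the steps applied below $\nu$ between $\rho$ and $\tau$. We say that it is *born* at $\rho$. It starts from a subtree of $t_0$ or of the right-hand side of $\rho$, and ends by rewriting the whole of its tree.

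Every step belongs to exactly one task, that of the first lasting step, not earlier than it, which is applied at or above its position. Tasks born at the same step have incomparable positions. The tasks thus form a forest, and tasks unrelated in this forest work at incomparable positions.

The node at $\nu$ is created at $\rho$ and replaced by $\tau$. All other nodes replaced by the task are created at $\rho$ or later. Hence the run has lifespan $k$ exactly when, for each task, at most $k$ state changes lie strictly between its birth and its last step.

**Compression.** A *period* is a maximal stretch of steps that preserve the state. Fix a task and a period. Consider the segment from the first to the last of the task's steps in that period, not counting its lasting step. Every other step in this segment belongs to an unrelated task. So we may reinterleave the task's steps with the others and still have a run. No step leaves its period.

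Using Lemma 6.3, reinterleave so that the product is unchanged and the task's steps form at most $K$ blocks. From then on, treat each block as one letter of $M$, so that it is never split again.

Do this for all tasks and periods. Each task then consists of at most $K$ blocks in each of at most $k+1$ periods, at most $k$ further state changes, and its lasting step. This makes at most $B=(k+1)(K+1)$ items.

**Scripts.** An *event* is a triple $(p,a,p')$ with $a\in M$. If $p=p'$, it is realised by any sequence of steps that preserve $p$ and have product $a$. Otherwise it is realised by a single step from $p$ to $p'$ with label $a$.

A *script* for a tree $x$ is a sequence of at most $B$ events together with a right-hand side $r$. We require that $x$ can be rewritten by realising these events in turn, the last one by a single step at the root that produces $r$. The states of consecutive events need not match, since other tasks may act between them.

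By Lemma 6.5, each event defines an effectively tree-automatic relation. Composing at most $B$ such relations, we can list all scripts for $x$ in primitive recursive time.

**The net.** The control holds a pair $(p,m)$, initially $(p_0,1)$. Each token carries an age $i\leq k$. It also carries either a subtree of $t_0$ or of a right-hand side, or the remainder of a script. There is one counter for each kind of token, and initially there is a single token $(t_0,0)$. The net may make three kinds of move.

1. Replace $(f(x_1,\dots,x_n),i)$ by $(x_1,i),\dots,(x_n,i)$.
2. Replace $(x,i)$ by a script for $x$, with age $i$.
3. In control $(p,m)$, remove the first event $(p,a,p')$ from a script and move to $(p',ma)$. If $p\neq p'$, add one to all ages and discard the tokens whose age exceeds $k$. If the script has ended, it is removed and, after the ageing, a token $(r,0)$ is added.

The net can follow any compressed run, using one script for each task.

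Conversely, a run of the net gives a run with lifespan $k$ and the same state and product. To see this, maintain the following invariant. The tokens stand for subtrees at incomparable positions, no node of such a subtree is older than its token, and a script token's subtree can realise the rest of its script.

Losing tokens preserves this invariant. As in [11], we may therefore implement ageing with resets. First reset the counters of age $k$. Then, for $i=k-1,\dots,0$, move any number of tokens from age $i$ to age $i+1$ and reset the counters of age $i$. The instance of (S) is positive exactly when the resulting net reaches $(p_f,m)$. ∎

## 7 Individual Regular Constraints

Theorem 6.1 treats all languages recognised by a monoid together. A single language can be easier than its monoid. For example, "some two consecutive writes are $0$" has a weak automaton, and so is decidable by [16]. We now show that the classification cannot be refined to single languages by any effective criterion.

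**Theorem 7.1 (Inseparability).** No algorithm, given a finite automaton for $L$, answers "yes" whenever $\mathrm{Reach}(L)$ is in polynomial time and "no" whenever $\mathrm{Reach}(L)$ is undecidable.

*Proof.* No algorithm separates the two-counter machines that accept from those that reject. From a machine $Z$ we compute below a regular language $L_Z$. By Lemma 7.4, $\mathrm{Reach}(L_Z)$ is in polynomial time if $Z$ accepts, and undecidable if $Z$ rejects. ∎

The language $L_Z$ will force two threads to move in lock-step, unless they can exhibit an error in the words they produce. Errors will be unavoidable if $Z$ accepts, and easy to avoid if $Z$ rejects.

Fix a deterministic machine $Z$. It starts in state $z_0$ with both counters zero, and has halting states $\mathit{acc}$ and $\mathit{rej}$. In any other state $z$, it observes the pattern $\zeta\in\{0,+\}^2$ of zero and positive counters. It then moves to a state $z'$ and adds $\delta_1,\delta_2\in\{-1,0,1\}$ to the counters, never making them negative.

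### 7.1 Representing Computations

A *record* is a tuple $x=(z,\zeta,b_1,b_2)$, where $b_1$ and $b_2$ are bits. Let $\Gamma$ consist of the records and three letters $2,3,4$. Records have *digit* $1$, and the other letters are their own digits.

A *cell* is a word $x\,2\,3\,4\,\gamma$, where $x$ is a record and $\gamma\in\Gamma$. An infinite word $u=u_1u_2\cdots$ is *aligned* if it is a concatenation of cells. Its *row* is then the sequence of the letters $x$. We write $\partial u=u_5u_{10}\cdots$ for the sequence of the letters $\gamma$. We call $u$ *$k$-aligned* if $u,\partial u,\dots,\partial^ku$ are all aligned.

The row of $\partial^ku$ will represent the configuration of $Z$ at time $k$. A value $c$ of counter $i$ is represented by the bits $b_i$ having density $2^{-c}$.

Call a finite sequence of cells, with letters $(x_1,\gamma_1),\dots,(x_n,\gamma_n)$, *correct* if it is empty or satisfies the following two conditions.

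**(C1)** All $x_j$ have the same $z$ and $\zeta$, and $z\neq\mathit{acc}$. If $\zeta_i=0$, then $b_i(x_j)=1$ for all $j$. If $\zeta_i=+$, then no two consecutive records have $b_i=1$.

**(C2)** If $z\neq\mathit{rej}$, let $(z',\delta_1,\delta_2)$ be the move of $Z$ on $(z,\zeta)$. There is a phase $\theta\in\{0,\dots,4\}$ such that, working modulo $5$:

- $\gamma_j$ has digit $j-\theta$ whenever $j\not\equiv\theta$;
- $\gamma_j$ has state $z'$ whenever $j\equiv\theta+1$;
- for $i=1,2$ and every interval $I\subseteq\{1,\dots,n\}$,
$$\Big|\sum_{j\in I}b_i(x_j)-5\cdot2^{\delta_i}\!\!\sum_{j\in I,\ j\equiv\theta+1}\!\!b_i(\gamma_j)\Big|\leq11 .$$

The correct sequences are closed under taking factors. They also form a regular language. For the inequality, an automaton remembers the largest and smallest signed sums over intervals ending at the current cell, which are bounded multiples of $\frac12$.

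### 7.2 Forbidden Pairs

Read two words of equal length as one word of pairs. Its *skeleton* is obtained by deleting all pairs whose two digits are equal. A *frame* is a word of pairs with digits
$$(1,3)\ \ (2,4)\ \ [(3,\cdot)]\ \ (4,1)\ \ [(\cdot,2)],$$
where the bracketed pairs are optional and $\cdot$ is any digit. The frame *encodes* the cell $x\,2\,3\,4\,\gamma$. Here $x$ is the first letter of its first pair. The letter $\gamma$ is the first letter of the final optional pair if that pair is present, and is $2$ otherwise.

Let $x_0=(z_0,(0,0),1,1)$. A pair $(y,y')$ of words of equal length is *forbidden* if one of the following holds for it or for $(y',y)$.

**(F1)** The word $y$ is not a factor of a concatenation of cells with record $x_0$.

**(F2)** The skeleton consists of frames followed by one pair with digits $(1,3)$, and the cells encoded by these frames do not form a correct sequence.

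The forbidden pairs form a regular language of words over $\Gamma\times\Gamma$. Two finite or infinite words $u,v$ are *safe* if no factor of $u$ forms a forbidden pair with a factor of $v$.

**Lemma 7.2 (Sampling).** Let $u,v$ be $k$-aligned, and let $d$ be an integer not divisible by $5$. Consider the skeleton of the sequence of pairs $(u_n,v_{n+5^kd})$.

1. If $d\equiv2\pmod5$, then from its first pair with digits $(1,3)$ onwards it consists of frames, and these encode consecutive cells of $\partial^ku$. For $d=2$ they encode all its cells.
2. Otherwise, it contains no frame followed by a pair with digits $(1,3)$.

*Proof.* If $5^k$ does not divide $n$, then both digits equal the last nonzero base-$5$ digit of $n$, and the pair is deleted.

For $n=5^km$, the pair is $((\partial^ku)_m,(\partial^kv)_{m+d})$. Call $m$ *regular* if it is congruent to neither $0$ nor $-d$ modulo $5$. Its digits are then $(m,m+d)$ modulo $5$, and the pair survives.

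If $d\equiv2$, the residues $m\equiv1,2,3,4,0$ give exactly the five pairs of a frame. The last is deleted only if its first letter has digit $2$, in which case that letter is $2$. This proves the first claim.

Suppose $d\not\equiv2$, and that a frame followed by $(1,3)$ occurs. Its four compulsory pairs all have digit difference $2$ modulo $5$, so none of them is regular. The first and last are therefore at least five positions $m$ apart, and at least three regular pairs lie between them. But there is room for only two optional pairs. ∎

**Lemma 7.3 (Safe Words).**

1. If $Z$ accepts, there is an $N$ such that no two words of length at least $N$ are safe.
2. If $Z$ rejects, there is a periodic infinite word $u$ such that $u,u$ are safe.

*Proof.* Let $(z_k,c_1^k,c_2^k)$ be the configuration of $Z$ at time $k$.

(1) Suppose there is no such $N$. König's lemma gives safe infinite words $u,v$, and deleting prefixes preserves safety. We prove the following by induction on $k$, up to the halting time. After deleting prefixes, both words are $k$-aligned, and the rows of $\partial^ku$ and $\partial^kv$ have state $z_k$ and bit densities $2^{-c_1^k}$ and $2^{-c_2^k}$.

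For $k=0$, use (F1). Each prefix of $u$ fits the required pattern in one of five phases, so one phase serves for all prefixes. Hence a suffix of $u$ is aligned with row $x_0x_0\cdots$. The same holds for $v$.

Assume the statement for $k$. By Lemma 7.2 with $d=2$, and by (F2), every finite prefix of the cell sequence of $\partial^ku$ is correct. By (C1), $z_k\neq\mathit{acc}$. Moreover $\zeta$ is the true pattern of the counters, because $\zeta_i=0$ forces density $1$ and $\zeta_i=+$ forces density at most $\frac12$.

As $Z$ accepts, $z_k\neq\mathit{rej}$. So (C2) applies, and again one phase $\theta$ serves for all prefixes. Delete $\theta\cdot5^{k+1}$ letters from $u$. This keeps $u$ $k$-aligned and makes $\partial^{k+1}u$ aligned, with state $z_{k+1}$ in its row. Dividing the inequality in (C2) by $|I|$ and letting $I$ grow shows that the new densities are $2^{-c_i^k-\delta_i}$. The argument for $v$ is symmetric.

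At the halting time, the conclusion $z_k\neq\mathit{acc}$ is a contradiction.

(2) Let $Z$ reject at time $T$. For $k\leq T$ and $j\geq0$, let $x(k,j)$ be the record with the state and pattern of time $k$, and with $b_i=1$ exactly when $2^{c_i^k}$ divides $j$.

For $n=5^k(5j+r)$ with $k\leq T$ and $1\leq r\leq4$, put $u_n=x(k,j)$ if $r=1$, and $u_n=r$ otherwise. At the multiples of $5^{T+1}$, put $u_n=2$. This word is periodic and $T$-aligned, and (F1) holds for none of its factors.

For $k\leq T$, every factor of the cell sequence of $\partial^ku$ is correct. Condition (C1) is clear, and (C2) is void for $k=T$. For $k<T$, the digits and states are right by construction. The first sum in (C2) is within $1$ of $|I|2^{-c_i^k}$. The subtracted term is within $5\cdot2^{\delta_i}\leq10$ of the same number.

Now compare two factors of $u$. If their offset is divisible by $5^{T+1}$, the skeleton is empty. Otherwise Lemma 7.2 applies for some $k\leq T$. Frames can then occur only in its first case, where they encode a factor of the cell sequence of $\partial^ku$. So (F2) never holds. ∎

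### 7.3 Correctness of Reduction

An action now has four components: a *side* $A$ or $B$, a *symbol* in $\Gamma$, a *clock* in $\mathbb Z_3$, and a *bit*. An *error* is a word of either of the following forms.

- Two actions of the same side, where the second clock is not the successor of the first.
- A word $a_1b_1\cdots a_nb_n$, with every $a_j$ on side $A$ and every $b_j$ on side $B$, where the symbols of $a_1\cdots a_n$ and $b_1\cdots b_n$ form a forbidden pair.

Let $G$ be the set of words that contain an error as a factor. Let $\mathit{Sync}$ be the set of words $a_1b_1\cdots a_nb_n$ with sides as above, in which $a_j$ and $b_j$ have the same bit for every $j$. Define
$$L_Z=G\cup\mathit{Sync}.$$

**Lemma 7.4.** If $Z$ accepts, then $L_Z=L_{\ell\ell}$ for a state $\ell$ of a bounded control, so $\mathrm{Reach}(L_Z)$ is in polynomial time. If $Z$ rejects, then $\mathrm{Reach}(L_Z)$ is undecidable, even for two-thread systems.

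*Proof.* Take an automaton for $\mathit{Sync}$ whose only initial and final state is $\ell$. Take a disjoint automaton for $G$, with one initial state $\iota$ and one final state $\phi$. Add $\varepsilon$-moves from every state to $\iota$, and from $\phi$ to every state.

Then $G\subseteq L_{pq}$ for all $p,q$. A path from $\ell$ to $\ell$ that leaves the first automaton must traverse the second from $\iota$ to $\phi$, and so reads an error. Hence $L_{\ell\ell}=L_Z$.

Suppose $Z$ accepts, and take $N$ from Lemma 7.3. Let $u,v$ be words of actions. If one of them is shorter than $N$, every interleaving has $N$ rounds. Otherwise we find an interleaving in $G$ with $N+3$ rounds, which then lies in every $L_{pq}$. There are two cases.

- Some action $a$ of $u$ has the same side as some action $b$ of $v$. Two elements of $\mathbb Z_3$ cannot be successors of each other, so $ab$ or $ba$ is an error. We can make $a$ and $b$ adjacent, in that order, within three rounds.
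- One word lies entirely on side $A$ and the other on side $B$. The symbols of their prefixes of length $N$ are not safe. Run both words up to the forbidden factors, alternate along these factors, and then finish both words.

So the control is bounded, and Theorem 6.2 applies.

Suppose $Z$ rejects, and take the periodic word $u$ from Lemma 7.3. Let $K_1,K_2\subseteq\{0,1\}^*$ be context-free. Let $K_1'$ be the set of words on side $A$ whose bits spell a word of $K_1$, and whose $j$th action has symbol $u_j$ and clock $j\bmod3$. Define $K_2'$ from $K_2$ in the same way on side $B$. Since $u$ is periodic, both languages are effectively context-free.

No word of $K_1'\parallel K_2'$ contains an error. Adjacent actions of the same side are consecutive in one thread, so their clocks are right. An error of the second form would contradict the safety of $u,u$.

The two-thread system for $K_1'$ and $K_2'$ therefore has a run in $L_Z$ between its designated trees exactly when it has one in $\mathit{Sync}$. This happens exactly when $K_1\cap K_2\neq\emptyset$. ∎

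## 8 Conclusion

We have determined which finite monoids can be attached to a ground tree rewrite system without limiting how often they are updated. For regular reachability, first-order logic, $\omega$-regular properties and senescent systems alike, the answer is the class $\mathbf{DS}$. Inside it, context-bounding is exact. Outside it, the monitor provides a semaphore, and two threads suffice for undecidability.

For arbitrary finite controls, exactness of context-bounding still characterises the preservation of regularity. However, the border of decidability is then no longer computable.

Our polynomial bounds are for a fixed control, and the complexity when the monoid is part of the input remains to be determined. It would also be interesting to extend Lemma 6.7 to rules that mention regular sets of trees, and to learn whether $\mathbf{DS}$ is the border for all process rewrite systems.
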